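\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\binf}{\boldsymbol{\infty}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}

\title[Sanov's theorem for extremes]{Sanov's theorem for the extremes of heavy-tailed Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

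\begin{abstract}
We prove a process-level large deviation principle for the point process of extremes of a heavy-tailed Markov chain. The threshold is arbitrary, provided that it and the expected number $k$ of exceedances both tend to infinity. The theorem covers stochastic recurrence equations, both with heavy-tailed noise and under Kesten's conditions, including those of GARCH processes. The speed is $k$ and the rate function is explicit. The dissipative part of a shift-invariant measure is charged a Poisson entropy of clusters. The conservative part is charged a Donsker--Varadhan entropy and a linear price for mass at infinity. As applications we find the large deviations of intermediate order statistics and of the Hill estimator. In contrast to the independent case, the upper deviations of the Hill estimator have speed $\sqrt k$, and its strong consistency is equivalent to $k/(\log\log n)^2\to\infty$.
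\end{abstract}

\maketitle

\section{Introduction}

Inference about the tail of a series of financial returns or insurance losses rests on the $k$ largest of $n$ observations, where $1\ll k\ll n$. These observations usually arrive in clusters. They are used to estimate the tail index, high quantiles, and the frequency and shape of the clusters. One would therefore like to know how likely it is that the extremes of a sample give a wrong picture of the process, and in what way this happens.

Let $X=(X_j)_{j\in\Z}$ be a stationary sequence in $\R^d$ with regularly varying tails, and let $u_n\to\infty$. The sizes, the times and the order of the values of magnitude $u_n$ are recorded by the point process
\begin{equation}\label{Nn}
N_n=\sum_{0<j<n}\delta_{(j/n,\,B^jX/u_n)},
\end{equation}
where $(Bx)_j=x_{j+1}$ is the shift. Its behavior depends on
\[
k_n=n\,p(u_n),\qquad p(u)=P(|X_0|>u).
\]

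If $k_n$ has a finite positive limit, one obtains Poisson cluster limits \cite{DH,BPS}. If $k_n\to0$, a single cluster is already a rare event. Hult and Samorodnitsky \cite{HS} introduced large deviations of point processes in this regime, for linear processes with random coefficients, and pointed out an analogy with Sanov's theorem. Later work treats much more general dependence \cite{MW13,MW16,FFMT}, and events that need a fixed number of clusters \cite{CRZ}.

The regime used in statistics is $k_n\to\infty$. Here one has laws of large numbers \cite{RS} and central limit theorems \cite{DR,KSW} for $N_n/k_n$. For independent observations, large deviations are understood as well; see \cite{Cheng,GPZ} for the Hill estimator. We know of no large deviation principle for $N_n/k_n$ in the standard dependent models. The purpose of this paper is to prove one.

A natural guess is that the rate function is the relative entropy of a Poisson process of clusters. Hirsch and Owada \cite{HO} obtain a rate function of this type for clusters of fixed size in a sparse Poisson cloud; see also \cite{BT} for Poisson cluster processes. For time series the guess is incomplete, because one cluster with length of order $k_n$ is about as cheap as $k_n$ additional ordinary clusters. Theorem \ref{mt} shows that the rate function is
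\[
\text{Poisson entropy}\;+\;\text{Donsker--Varadhan entropy}\;+\;c_*\cdot(\text{mass at infinity}),
\]
with an explicit constant $c_*$. Singular terms caused by long excursions also occur in renewal theory \cite{MZ}. In our setting they have a statistical consequence. The Hill estimator overshoots by $y$ with probability $\exp\{-(2+o(1))\sqrt{\Delta yk_n}\}$, where $\Delta$ is explicit (Theorem \ref{hill}). Accordingly, the condition $k_n/\log\log n\to\infty$, which gives strong consistency for independent data \cite{DHM}, is no longer sufficient. Theorem \ref{strong} gives the condition that replaces it.

We work with Markov chains satisfying a geometric drift condition, as do \cite{MW13,KSW}. Section \ref{sec:informal} shows that the result cannot hold for all the linear processes of \cite{HS}. The following examples satisfy the basic assumptions (A1)--(A4) of Section \ref{sec:ass}. Throughout, $\Pi_m=Y_m\cdots Y_1$.

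\begin{exmp}[Recurrence equations with heavy-tailed noise]\label{ex:grey}
Let $(Y_j,Z_j)$ be i.i.d.\ pairs of $d\times d$ matrices and vectors, and let
\begin{equation}\label{sre}
X_j=Y_jX_{j-1}+Z_j .
\end{equation}
Suppose that $Z$ is regularly varying with index $\alpha$ and that $E\|Y\|^{\alpha+\vep}<1$ for some $\vep>0$. Then the stationary solution is regularly varying with index $\alpha$; see \cite{BDM}.
\end{exmp}

\begin{exmp}[Kesten's case]\label{ex:kesten}
Suppose instead that the Lyapunov exponent of $(Y_j)$ is negative, that $\lim_m(E\|\Pi_m\|^\alpha)^{1/m}=1$, and that $E|Z|^\alpha<\infty$. Under standard moment and nondegeneracy conditions the stationary solution of \eqref{sre} is again regularly varying with index $\alpha$ \cite{Kesten,BDM}.
\end{exmp}

\begin{exmp}[GARCH]\label{ex:garch}
The recent squared returns and squared volatilities of a GARCH process form a vector that satisfies \eqref{sre} with nonnegative $Y$ and $Z$. Under the usual conditions on the innovations this is a special case of Example \ref{ex:kesten} \cite{BDM}. If the coefficients are positive and the innovations are a.s.\ nonzero, then all entries of $\Pi_m$ are positive once $m$ is at least the order of the model.
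\end{exmp}

\section{Assumptions and tail behavior}\label{sec:ass}

Let $X$ be a stationary Markov chain on a closed cone $K\subset\R^d$. We write $P_y$ and $E_y$ for the chain started at $y$, and $|\cdot|$ for the Euclidean norm. The letter $C$ denotes a constant that may change from line to line. The following is assumed throughout.

\begin{itemize}
\item[(A1)] $X_0$ is regularly varying with index $\alpha>0$. That is, $P(X_0/u\in\cdot)/p(u)$ converges weakly, away from the origin, to a measure $\mu$ on $K\setminus\{0\}$ that is homogeneous of order $-\alpha$.
\item[(A2)] There is a Markov kernel $Q$ on $K$ such that, if $u\to\infty$ and $y_u\to y$ in $K$, the law of $X_1/u$ under $P_{uy_u}$ converges weakly to $Q(y,\cdot)$.
\end{itemize}
It follows that $Q$ is Feller, commutes with dilations, and has $Q(0,\cdot)=\delta_0$. The convergence in (A2) extends to any fixed number of steps. The chain $(x_j)$ with kernel $Q$ is called the tail chain \cite{JS}. We write $Q_y$ for its law and expectation when $x_0=y$.
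\begin{itemize}
\item[(A3)] For each $0<s<\alpha$ we have $E_y|X_1|^s\le C_s(1+|y|^s)$ and
\[
\kappa(s):=\lim_{m\to\infty}\Big(\sup_{y\in K,\,|y|=1}Q_y|x_m|^s\Big)^{1/m}<1 .
\]
\item[(A4)] There is $s_0>0$ such that, for all $y\in K$ and $v>0$, the chain started at $y$ can be coupled with a stationary copy $X'$ so that
\[
P\Big(\sup_{j\ge0}|X_j-X'_j|>v\Big)\le C\big((1+|y|)/v\big)^{s_0}.
\]
\end{itemize}
By submultiplicativity the limit in (A3) exists and is an infimum. Put
\begin{equation}\label{cstar}
c_*=-\inf_{0<s<\alpha}\log\kappa(s)\in(0,\infty].
\end{equation}
The function $\log\kappa$ is convex. So either $\kappa\equiv0$, or $c_*<\infty$ and $\log\kappa$ extends continuously to $[0,\alpha]$.

For \eqref{sre}, $Q(y,\cdot)$ is the law of $Yy$. Condition (A4) follows by using the same noise in both chains, since $\sum_jE\|\Pi_j\|^s<\infty$ for $0<s<\alpha$. No density or minorization is needed.

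For the full large deviation principle we also use an irreducibility condition.
\begin{itemize}
\item[(R)] $Q(y,\cdot)$ is the law of $Yy$ for a random matrix $Y$, and one of the following holds.
\begin{itemize}
\item[(R1)] $Y$ is a scalar multiple, possibly zero, of an orthogonal matrix, and $\supp\mu=K\setminus\{0\}$.
\item[(R2)] $K=[0,\infty)^d$, and for some $m_0$ all entries of $\Pi_{m_0}$ are a.s.\ positive.
\item[(R3)] $K=\R^d$, and for $y\ne0$ the law of $Yy$ is equivalent to Lebesgue measure.
\end{itemize}
\end{itemize}
Case (R1) includes the scalar recursions on $[0,\infty)$, and those on $\R$ whose two tails have the same order. Case (R2) includes Example \ref{ex:garch}.

We record two consequences of (A1)--(A3). First, let $0<s<\alpha$ and $\kappa(s)<\lambda<1$. There is a continuous function $h$, homogeneous of degree $s$, such that
\begin{equation}\label{drift}
|y|^s\le h(y)\le C|y|^s,\qquad Qh\le\lambda h,\qquad E_yh(X_1)\le\lambda h(y)\ \text{ for large }|y|.
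\end{equation}
Indeed, take $\lambda'\in(\kappa(s),\lambda)$ and $h(y)=\sum_{j<m}\lambda'^{-j}Q_y|x_j|^s$ with $m$ large, so that $Qh\le\lambda'h$. Moments of a slightly higher order give uniform integrability. Continuity of $h$ and the last inequality then follow from (A2). In particular,
\begin{equation}\label{mom}
E_y|X_j|^s\le C(\lambda^j|y|^s+1),\qquad Q_y|x_j|^s\le C\lambda^j|y|^s .
\end{equation}

Second, all finite-dimensional distributions of $X$ are regularly varying. This follows from Theorem 2.1 of \cite{BS}, according to which it suffices that the laws of $(X_0,\dots,X_m)/u$ given $|X_0|>u$ converge. Let $\bar K=K\cup\{\infty\}$ be the one-point compactification, let $S=\bar K^{\Z}$, and let $S_0=S\setminus\{0\}$. Then
\[
P(X/u\in\cdot)/p(u)\to\nu\quad\text{vaguely on }S_0 .
\]
The \emph{tail measure} $\nu$ is shift invariant and homogeneous of order $-\alpha$. On $\{x_0\neq0\}$ the coordinate $x_0$ has distribution $\mu$, and given $(x_j)_{j\le0}$ the future has law $Q_{x_0}$. Invariance implies $\mu Q\le\mu$ on $K\setminus\{0\}$. By \eqref{mom} and invariance, $\sum_{j\in\Z}\nu(|x_0|>\vep,|x_j|>\vep)<\infty$ for every $\vep>0$. Hence $\nu$ is carried by the set of \emph{clusters}
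\[
\cC=\{x\in K^\Z\setminus\{0\}:\ x_j\to0\text{ as }|j|\to\infty\}.
\]
Let $T$ be the set of $x\in\cC$ for which $|x_j|$ first attains its maximum at $j=0$. For $\delta>0$ put
\[
O_\delta=\Big\{x\in S:\sup_j|x_j|>\delta\Big\},\qquad
T_\delta=\Big\{x\in\cC:\ |x_0|>\delta\ge\sup_{j<0}|x_j|\Big\}.
\]
The shifts of $T$ partition $\cC$, and those of $T_\delta$ partition $\cC\cap O_\delta$. Thus an invariant function has the same integral over $T_\delta$ as over $T\cap O_\delta$, with respect to any invariant measure. Note that $0<\nu(T_\delta)<\infty$.

\section{How can a sample contain too many extremes?}\label{sec:informal}

This section is informal and is not used in the proofs. We ask how a sample can have $2k$ exceedances of a level $u$ when $k$ are expected.

\subsection{Independent random variables}
The exceedances are close to a Poisson process with intensity $k\,\Leb\times\mu$. Multiplying this intensity by a function $w$ has logarithmic cost
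\[
k\int(w\log w-w+1)\,d(\Leb\times\mu).
\]
For a finite moving average the same holds with clusters in place of points.

\subsection{A stochastic recurrence equation}
Let $d=1$ and $Y,Z>0$ in \eqref{sre}. One can still change the number and the shape of the ordinary clusters, but there are two further possibilities. At high levels $\log X_j$ behaves as a random walk with negative drift. This walk may stay within a bounded distance of $\log u$ for $k$ steps. It may also spend $k$ steps far above $\log u$, possibly after one exponentially large innovation. Each of these events has logarithmic cost of order $k$.

Both events take place in a vanishing fraction of the time. The path is nevertheless recorded in $N_n/k$. In the first case we see the law of a stationary sequence that does not tend to zero. In the second we see mass at $\binf=(\dots,\infty,\infty,\dots)$. Both measures are singular with respect to $\nu$, so the Poisson entropy would assign them infinite cost.

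\subsection{A linear process with slowly decaying coefficients}
Let $X_j=\sum_{i\ge0}a_iZ_{j-i}$, where $Z\ge0$ is regularly varying and $a_i=e^{-\sqrt i}$. A single innovation larger than $u/a_{2k}$ produces $2k$ exceedances. By Potter's bounds such an innovation occurs with probability $e^{-o(k)}$. So for this process $N_n/k$ does not concentrate at speed $k$, and some form of geometric forgetting has to be assumed.

\section{Large deviations for the point process: the main result}

Let $\Eb=(0,1)\times S_0$ and $\bar\nu=\Leb\times\nu$. We regard $\bar N_n=N_n/k_n$ as a random Radon measure on $\Eb$, with the vague topology. The shift acts on the second coordinate, and a subset of $S_0$ is identified with its product with $(0,1)$.

Let $\cL_\delta$ be the class of continuous functions $f(t,x)$ on $[0,1]\times S$ such that, for some $q$, $f$ depends only on $(t,x_{-q},\dots,x_q)$, vanishes if $\max_{|j|\le q}|x_j|\le\delta$, and vanishes for $t$ near $0$ and $1$. Put $\cL=\bigcup_{\delta>0}\cL_\delta$ and $\Sigma f(t,x)=\sum_{j\in\Z}f(t,B^jx)$. Define
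\[
\Lambda(f)=\int_T\big(e^{\Sigma f}-1\big)\,d\bar\nu,\qquad
\Lambda^*(\eta)=\sup_{f\in\cL}\{\eta(f)-\Lambda(f)\}.
\]

For a shift-invariant Radon measure $\eta$ on $\Eb$, let $\eta_d$ be its restriction to $\cC$ and let $\eta_c=\eta-\eta_d$. When $\eta_c$ is finite, these are the dissipative and conservative parts of $\eta$. Put
\[
H(\eta_d)=\int_T(w\log w-w+1)\,d\bar\nu\quad\text{if }\eta_d=w\bar\nu,
\]
and $H(\eta_d)=\infty$ if there is no such density. Extend $Q$ by $Q(\infty,\cdot)=\delta_\infty$. For a finite invariant measure $\rho$ put
\[
J(\rho)=\int \operatorname{KL}\Big(\rho\big(x_1\in\cdot\mid t,(x_j)_{j\le0}\big)\,\Big\|\,Q(x_0,\cdot)\Big)\,d\rho\;+\;c_*\,\rho(x_0=\infty),
\]
where KL is relative entropy and $\infty\cdot0=0$. The integral is the process-level entropy of Donsker and Varadhan \cite{DV} for the tail chain. Finally, let
\begin{equation}\label{rate}
I(\eta)=H(\eta_d)+J(\eta_c)
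\end{equation}
if $\eta$ is invariant and $\eta_c$ is finite, and let $I(\eta)=\infty$ otherwise.

\begin{thm}\label{mt}
Assume {\rm(A1)--(A4)}, and let $u_n\to\infty$ and $k_n\to\infty$.
\begin{itemize}
\item[(a)] The sequence $\bar N_n$ is exponentially tight at speed $k_n$. For closed $F$ and open $G$,
\begin{align*}
\limsup_{n\to\infty}k_n^{-1}\log P(\bar N_n\in F)&\le-\inf_FI,\\
\liminf_{n\to\infty}k_n^{-1}\log P(\bar N_n\in G)&\ge-\inf_G\Lambda^* .
\end{align*}
Moreover $I\le\Lambda^*$, with equality at every invariant measure carried by $\cC$.
\item[(b)] If {\rm(R)} holds as well, then $I=\Lambda^*$. Thus $\bar N_n$ satisfies the large deviation principle with speed $k_n$ and the good convex rate function \eqref{rate}.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:proj}
The point processes of \cite{HS} retain $q+1$ consecutive observations. Let $\Phi_q\eta$ be the image of $\eta$ under $(t,x)\mapsto(t,x_0,\dots,x_{-q})$, restricted to $(0,1)\times(\R^{d(q+1)}\setminus\{0\})$. The map $\Phi_q$ is vaguely continuous. So (b) gives a large deviation principle for these processes by contraction.
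\end{rem}

\begin{exmp}[Autoregressions and finite moving averages]
Suppose that $Y$ in \eqref{sre} is deterministic. The tail chain then tends to zero deterministically, so by recurrence $J(\rho)<\infty$ only if $\rho$ is carried by $\binf$. This mass is not seen by $\Phi_q$. Part (a) therefore gives, without (R), a large deviation principle for $\Phi_q\bar N_n$. Its rate function is the contraction of $H$.
\end{exmp}

\subsection*{Proof of Theorem \ref{mt}}
Write $u=u_n$, $k=k_n$ and $p=p(u)$. We cut the path into cycles that are asymptotically i.i.d. They replace the regeneration cycles used for Harris chains in \cite{Rootzen}.

Fix $\delta>0$ and $a$ with $\max(\alpha/2,\alpha-s_0)<a<\alpha$. Put $r=\lceil u^a\rceil$ and $R=\log u$. Then $rp=u^{a-\alpha+o(1)}\to0$, and for $a<s<\alpha$
\begin{equation}\label{scales}
ru^{-s}\to0,\qquad (R/u)^s=o(rp),\qquad (R/u)^{s_0}=o(rp).
\end{equation}
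For any fixed $s$ and $\lambda$, the last inequality of \eqref{drift} holds on $\{|y|>R\}$ when $u$ is large.

For the chain started in the ball $\{|y|\le R\}$, let
\[
\sigma=\min\{j\ge1:|X_j|>\delta u\},\qquad \tau=\min\{j\ge\sigma\wedge r:|X_j|\le R\}.
\]
We call $(X_1,\dots,X_\tau)$ a \emph{cycle}. On the event $A=\{\sigma<\tau\}$ define $W\in T_\delta$ and its duration $D$ by
\[
W_j=u^{-1}X_{\sigma+j}\one\{1\le\sigma+j\le\tau\},\qquad D=\max\{j:|W_j|>\delta\}.
\]
On $A$, the time $\tau$ is the first return to the ball after $\sigma$. Hence, if $(\cF_j)$ is the natural filtration,
\begin{equation}\label{Wdrift}
E[h(W_{j+1})\mid\cF_{\sigma+j}]\le\lambda h(W_j)\quad\text{on }A,\qquad j\ge0 .
\end{equation}

For the stationary chain, let $\tau_0$ be the first time $j\ge0$ with $|X_j|\le R$. Run successive cycles from there. Let them end at $\tau_1<\tau_2<\cdots$, and let $A_i$, $W^i$, $D_i$ belong to the $i$th cycle. Put $m=\lfloor n/r\rfloor$ and $t_i=ir/n$. Then $mrp\sim k$ and $k=o(m)$. If $G_i$ is a function of the $i$th cycle, the strong Markov property gives
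\begin{equation}\label{prod}
\prod_i\inf_{|y|\le R}E_ye^{G_i}\le E\exp\Big\{\sum_iG_i\Big\}\le\prod_i\sup_{|y|\le R}E_ye^{G_i}.
\end{equation}
In the outer terms $G_i$ is evaluated on a cycle started at $y$. By Lemma \ref{lem:cycle}(ii), for $0<c<c_*$,
\begin{equation}\label{expD}
E\exp\Big\{c\sum_{i\le2m}\one_{A_i}(D_i+1)\Big\}\le e^{Ck}.
\end{equation}

By Lemma \ref{lem:cut}, for $f\in\cL_\delta$ the variable $\bar N_n(f)$ is exponentially equivalent to
\[
\tilde N_n(f)=\frac1k\sum_{i\le m}\one_{A_i}\,\Sigma f(t_i,W^i).
\]
Since $|\Sigma f(t,W)|\le\|f\|_\infty(D+2q+1)$, the bound \eqref{expD} shows that $\bar N_n(f)$ is exponentially tight. As $\delta$ is arbitrary, so is $\bar N_n$ (see the Appendix).

\smallskip
\emph{Step 1: the lower bound.}
Let $\mathbf f=(f_1,\dots,f_l)$ have components in $\cL_\delta$, and put $V_i=\one_{A_i}\Sigma\mathbf f(t_i,W^i)$. Choose continuous functions $w_M:\R^l\to[0,1]$ with compact support such that $w_M(0)=1$ and $w_M\uparrow1$.

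On $\{D<\ell\}$ the series $\Sigma\mathbf f(t,W)$ reduces to a fixed finite sum, which is continuous in $(t,W)$. By Lemma \ref{lem:cycle}(ii), $P_y(A,D\ge\ell)\le Ce^{-c\ell}rp$. So Lemma \ref{lem:cycle}(i) and \eqref{prod} give, for $\theta\in\R^l$,
\[
\frac1k\log E\prod_{i\le m}e^{\theta\cdot V_i}w_M(V_i)\to
\Lambda_M(\theta):=\int_{T_\delta}\big(e^{\theta\cdot\Sigma\mathbf f}\,w_M(\Sigma\mathbf f)-1\big)\,d\bar\nu .
\]
The functions $\Lambda_M$ are finite and smooth, and they increase to $\Lambda(\theta\cdot\mathbf f)$. By Lemma \ref{lem:GE} and exponential equivalence, for open $U\subset\R^l$,
\begin{equation}\label{fdlower}
\liminf_{n\to\infty}\frac1k\log P(\bar N_n(\mathbf f)\in U)\ge-\inf_{z\in U}\sup_\theta\{\theta\cdot z-\Lambda(\theta\cdot\mathbf f)\}.
\end{equation}
At $z=\eta(\mathbf f)$ the supremum is at most $\Lambda^*(\eta)$. Since $\cL$ generates the vague topology, this proves the lower bound.

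\smallskip
\emph{Step 2: the upper bound, dissipative part.}
Fix $\eta$ and $b<\infty$ such that
\[
\limsup_{n\to\infty} k^{-1}\log P(\bar N_n\in U)>-b\quad\text{for every neighborhood $U$ of $\eta$}.
\]
In this step and the next we show that $I(\eta)\le b$. With exponential tightness this gives the upper bound. With Step 1 it gives $I\le\Lambda^*$.

By Lemma \ref{lem:cut} and a diagonal argument there are, along a subsequence, events $\Omega_n$ with $P(\Omega_n)\ge e^{-bk}$ such that $\tilde N_n(f)\to\eta(f)$ uniformly on $\Omega_n$, for each $f$ in a countable dense subset of $\cL_\delta$. Define finite measures on $[0,1]\times S$ by
\[
\pi_n=\frac1kE\Big[\sum_{i\le m}\one_{A_i}\delta_{(t_i,W^i)}\,\Big|\,\Omega_n\Big].
\]
By Jensen's inequality, $E[V\mid\Omega_n]\le bk+\log Ee^V$ for integrable $V$. Together with \eqref{prod}, this gives, whenever $|G|\le C(D+1)$,
\begin{equation}\label{ent}
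\pi_n(G)\le b+\frac1k\sum_{i\le m}\sup_{|y|\le R}E_y\big[e^{G(t_i,W)}-1;A\big].
\end{equation}

Taking $G=c(D+1)$ with $0<c<c_*$ shows that $\pi_n(D+1)$ is bounded. Hence $\pi_n(\Sigma f)\to\eta(f)$ for all $f\in\cL_\delta$. In particular $\eta$ is invariant on $O_\delta$. Pass to a further subsequence along which $\pi_n\to\pi$ weakly. For continuous $F$, Lemma \ref{lem:cycle}(i) and \eqref{ent} give
\[
\pi(F)\le b+\int_{T_\delta}(e^F-1)\,d\bar\nu .
\]
By \eqref{var}, $\pi$ is absolutely continuous with respect to $\bar\nu|_{T_\delta}$.

For $f\in\cL_\delta$ put $\Sigma_\ell f=\sum_{j\ge\ell}f\circ B^j$. On $T_\delta$ the terms of $\Sigma f$ with $j<-q$ vanish. Therefore
\[
\lim_n\pi_n(\Sigma_\ell f)=\eta(f)-\pi\Big(\sum_{-q\le j<\ell}f\circ B^j\Big).
\]
Taking $f\ge0$ and $\ell\to\infty$, we see that $\rho=\eta|_{O_\delta}-\sum_j\pi\circ B^{-j}$ is a nonnegative invariant measure. For all $f\in\cL_\delta$,
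\begin{equation}\label{rest}
\lim_{\ell\to\infty}\lim_n\pi_n(\Sigma_\ell f)=\rho(f).
\end{equation}

If $0\le f\le1$, then $\Sigma_\ell f(t,W)\le(D+q+1-\ell)^+$. Apply \eqref{ent} with $G=c(D+q+1-\ell)^+$. By Lemma \ref{lem:cycle}(ii) the last term in \eqref{ent} is at most $Ce^{-c\ell}$. Hence $\rho(f)\le b/c$, and $\rho$ has total mass at most $b/c$. A finite invariant measure gives no mass to $\cC$, because the shifts of $T$ partition $\cC$. We conclude that
\begin{equation}\label{ident}
\pi=\eta|_{T_\delta},\qquad \rho=\eta_c|_{O_\delta}.
\end{equation}
The bound $b/c$ does not depend on $\delta$. So $\eta$ is invariant and $\eta_c$ is finite.

\smallskip
\emph{Step 3: the upper bound, conservative part.}
We now show that the costs of $\eta_d$ and $\eta_c$ add up. To do this we test the beginning of each cluster with a function $F$ and the remainder with an exponential supermartingale.

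Let $g(t,x_{-q},\dots,x_1)$ be continuous. Suppose that it vanishes for $t$ near $0$ and $1$, for $|x_0|\ge M$, and for $\max_{-q\le j\le0}|x_j|\le2\delta_0$. Put
\[
Qe^g(t,x)=\int e^{g(t,x_{-q},\dots,x_0,y)}\,Q(x_0,dy),\qquad \tilde g=g-\log Qe^g .
\]
Let $\chi_1\in\cL_{\delta_0}$ be a function of $(t,x_{-q},\dots,x_0)$ with values in $[0,1]$, equal to $1$ wherever $g(t,x_{-q},\dots,x_0,\cdot)\not\equiv0$.

Fix $\vep>0$ and $0<c<c_*$, and take $h$ as in \eqref{drift} with $\lambda<e^{-c}$. Choose $\beta>0$ and then $M'>M$ so that
\[
\beta e^{2\|g\|_\infty}\sup_{|y|\le M}h(y)\le\vep/2,\qquad
1+\lambda\beta h(y)\le e^{-c}(1+\beta h(y))\ \text{ for }|y|\ge M'.
\]
Let $\chi_2\in\cL_{\delta_0}$ be any function of $(t,x_0)$ with values in $[0,1]$ that vanishes for $|x_0|\le M'$. Set
\[
\varphi=1+\beta h,\qquad f=\tilde g-\vep\chi_1+c\chi_2,
\]
and take $\delta<\delta_0$. We claim that, for large $u$, all $t$ and all $j\ge0$,
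\begin{equation}\label{super}
E\big[e^{f(t,B^jW)}\varphi(W_{j+1})\mid\cF_{\sigma+j}\big]\le\varphi(W_j)\quad\text{on }\{\sigma+j<\tau\}.
\end{equation}
Suppose first that $g(t,W_{j-q},\dots,W_j,\cdot)\equiv0$. By \eqref{Wdrift} the left side is at most $e^{c\chi_2}(1+\lambda\beta h(W_j))\le\varphi(W_j)$. In the other case $|W_j|<M$, $\chi_1=1$ and $\chi_2=0$. By (A2) and compactness, the conditional expectation of $e^g$ is $(1+o(1))Qe^g$, uniformly. So the left side is at most $e^{-\vep}(1+o(1)+\vep/2)\le1$. This proves \eqref{super}.

Let $F$ be continuous and depend on $t$ and finitely many coordinates, all with index at most $\ell$. Put
\[
G(t,W)=F(t,W)+\sum_{\ell\le j<\tau-\sigma}f(t,B^jW).
\]
We use \eqref{super}, the inequality $\varphi\ge1$, then \eqref{Wdrift} and Lemma \ref{lem:cycle}(ii), to get
\[
E_y[e^G;A]\le E_y[e^F\varphi(W_\ell);A]\le E_y[e^F;A]+C\lambda^\ell rp .
\]
The function $G$ differs from $F+\Sigma_\ell f$ by at most $q$ bounded terms, and only if $D\ge\ell-q$. By Step 2, $\pi_n(D\ge\ell-q)\le C/(\ell-q)$. Insert $G$ in \eqref{ent}, and let $n\to\infty$ and then $\ell\to\infty$. By \eqref{rest} and \eqref{ident},
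\[
\int_{T_\delta}F\,d\eta-\int_{T_\delta}(e^F-1)\,d\bar\nu+\eta_c(f)\le b .
\]
Take the supremum over $F$, using \eqref{var}, and let $\delta\downarrow0$. Then let $\chi_2(t,\infty)\uparrow1$, $\vep\downarrow0$ and $c\uparrow c_*$. Since $\eta_c$ is finite, we obtain
\begin{equation}\label{joint}
H(\eta_d)+\eta_c(\tilde g)+c_*\,\eta_c(x_0=\infty)\le b .
\end{equation}

Now $\tilde g\ge g-(Qe^g-1)$. Apply \eqref{var} on the set of $(t,(x_j)_{j\le1})$ with $x_0\ne\infty$ and $(x_j)_{j\le0}\ne0$. It shows that $\sup_g\eta_c(\tilde g)$ is at least the integral in the definition of $J(\eta_c)$, taken over this set. The complement contributes nothing. Indeed, $\eta_c((x_j)_{j\le0}=0)=0$ by recurrence. Also, finiteness of the entropy gives $\eta_c(x_0\ne\infty,x_1=\infty)=0$. By invariance $\eta_c(x_0=\infty,x_1\ne\infty)=0$, so the integrand vanishes on $\{x_0=\infty\}$. Thus \eqref{joint} gives $I(\eta)\le b$.

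\smallskip
\emph{Step 4: the two rate functions agree.}
Let $I(\eta)<\infty$, and let $f\in\cL$ satisfy $\Lambda(f)<\infty$. The inequality $vw\le(w\log w-w+1)+(e^v-1)$ gives
\[
\eta_d(f)=\int_Tw\,\Sigma f\,d\bar\nu\le H(\eta_d)+\Lambda(f).
\]
This completes the proof of (a).

For (b) it remains to show that $\eta_c(f)\le J(\eta_c)$. Lemma \ref{lem:cons} applies to $f(t,\cdot)$ for Lebesgue-almost every $t$. For these $t$ we have $\rho(f(t,\cdot))\le J(\rho)$ for all invariant probability measures $\rho$ on $S_0$. By continuity of $f$ this holds for every $t$. Now disintegrate $\eta_c$ with respect to $t$ and integrate the inequality. Hence $I=\Lambda^*$. This function is convex and lower semicontinuous, and it is good by exponential tightness and the lower bound.
\hfill$\square$

\medskip
We now prove the lemmas used above.

\begin{lem}\label{lem:cycle}
As $u\to\infty$, the following hold uniformly in $|y|\le R$.
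\begin{itemize}
\item[(i)] $(rp)^{-1}P_y(A,\,W\in\cdot)\to\nu(\cdot\cap T_\delta)$ weakly on $S$.
\item[(ii)] $E_y[|W_0|^s;A]=O(rp)$ for $0<s<\alpha$, and $E_y[e^{cD};A]=O(rp)$ for $c<c_*$.
\item[(iii)] $P_y(\max_{j\le q}|X_j|>\vep u)=o(rp)$ for fixed $q$ and $\vep>0$. Also, $P_y(\tau>r+j)\le C\lambda^j$ for some $\lambda<1$.
\end{itemize}
In particular, $\int_{T_\delta}e^{cD}\,d\nu<\infty$ for $c<c_*$, where $D(x)=\max\{j:|x_j|>\delta\}$.
\end{lem}

\begin{proof}
The first part of (iii) follows from \eqref{mom} and \eqref{scales}. Let $\tau'$ be the first $j\ge r$ with $|X_j|\le R$. Then $\tau\le\tau'$. The process $\lambda^{-j}h(X_{r+j})$, stopped at $\tau'$, is a supermartingale, and $E_yh(X_r)\le C$. This proves the second part of (iii). It also gives, for any $s<\alpha$,
\begin{equation}\label{late}
E_y[|X_\sigma|^s;\,r<\sigma<\tau]\le C.
\end{equation}
By \eqref{scales}, $P_y(r<\sigma<\tau)=o(rp)$.

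To prove (i), consider first the stationary chain $X'$ and its first exceedance time $\sigma'\ge1$. Take $a<s<\alpha$. By \eqref{mom} and Karamata's theorem,
\[
\sum_{\ell<j\le r}P(|X_0'|>\delta u,\,|X'_j|>\delta u)\le Cp\,(\lambda^\ell+ru^{-s}).
\]
So in the decomposition of $\{\sigma'\le r\}$ we may replace each event $\{\sigma'=j\}$ by
\[
\Big\{|X'_j|>\delta u\ge\max_{1\le i\le\ell}|X'_{j-i}|\Big\},
\]
with total error at most $(C\lambda^\ell+o(1))rp$. Use stationarity, and let $u\to\infty$ and then $\ell\to\infty$. This gives
\[
(rp)^{-1}P(\sigma'\le r,\ B^{\sigma'}X'/u\in\cdot)\to\nu(\cdot\cap T_\delta).
\]

Now couple $X$ and $X'$ by (A4) with $v=\vep u$. Outside an event of probability
\[
C(R/\vep u)^{s_0}+rP\big(\big||X_0'|/u-\delta\big|\le\vep\big)=(O(\vep)+o(1))\,rp,
\]
the two paths are within $\vep u$ of each other and $\sigma\wedge(r+1)=\sigma'\wedge(r+1)$. Hence the same limit holds for $B^\sigma X/u$ under $P_y$. Passing from $B^\sigma X/u$ to $W$ does not change the limit. Indeed, by (iii), $P_y(\sigma\le q)=o(rp)$, and the $q$ values following time $\tau$ are below $\vep u$ with conditional probability $1-o(1)$.

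For (ii), let $\Omega$ be the event that $\tau\le2r$ and that the coupled paths are within $\delta u/2$ of each other. By Karamata's theorem,
\[
E_y[|W_0|^s;A\cap\Omega]\le2r\,E\big[(2|X_0'|/u)^s;|X'_0|>\delta u/2\big]=O(rp).
\]
Next, $P(\Omega^c)\le u^{-s_0+o(1)}$. For $s<s'<\alpha$, \eqref{mom} and \eqref{late} give $E_y[|W_0|^{s'};A]\le Cu^{a-s'}$. By H\"older's inequality,
\[
E_y[|W_0|^s;A\cap\Omega^c]\le u^{(a-s')s/s'-s_0(1-s/s')+o(1)}.
\]
Since $-s_0<a-\alpha$, the exponent is less than $a-\alpha$ when $s'$ is close to $\alpha$. This proves the first bound in (ii).

Choose $s$ and $\lambda$ with $\lambda<e^{-c}$. By \eqref{Wdrift}, $P(D\ge j\mid\cF_\sigma)\le C\lambda^j|W_0|^s$ on $A$, which gives the second bound. The last assertion follows from (i) and (ii), since the sets $\{\sup_{i\ge j}|x_i|>\delta\}$ are open.
\end{proof}

Call a sequence of events \emph{negligible} if $k^{-1}\log$ of their probabilities tends to $-\infty$.

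\begin{lem}\label{lem:cut}
For $\vep>0$ and $f\in\cL_\delta$, the events
\[
\Big\{\max_{0\le i\le2m}|\tau_i-ir|>\vep n\Big\}\qquad\text{and}\qquad\big\{|\bar N_n(f)-\tilde N_n(f)|>\vep\big\}
\]
are negligible.
\end{lem}

\begin{proof}
By \eqref{drift}, $\tau_0$ has an exponential tail, uniformly in large $u$. By Lemma \ref{lem:cycle}(iii) and \eqref{prod}, for some $c>0$,
\[
P\Big(\sum_{i\le2m}(\tau_i-\tau_{i-1}-r)^+>\vep n/2\Big)\le C^me^{-c\vep n}.
\]
A cycle can be shorter than $r$ only on $A_i$. By \eqref{expD}, more than $\vep m$ of these events occur with probability at most $e^{Ck-c\vep m}$. Since $k=o(m)$ and $m=o(n)$, the first claim follows.

Take a small $\beta\in(0,\delta)$. Call the $i$th cycle \emph{early} if $|X_{\tau_{i-1}+j}|>\beta u$ for some $1\le j\le2q$. By Lemma \ref{lem:cycle}(iii), the number $V$ of early cycles among the first $m+1$ satisfies $Ee^{\theta V}=e^{o(k)}$ for every $\theta>0$. So outside a negligible event we have $V\le\beta k$ and $\max_{i\le m}|\tau_i-ir|\le\beta n$. We work on this event.

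Since $f$ vanishes for $t$ near $0$ and $1$, all nonzero terms of $N_n(f)$ have their index in one of the intervals $(\tau_{i-1}+q,\tau_i+q]$, $1\le i\le m$. Let $y^i$ equal $X/u$ on $(\tau_{i-1},\tau_i]$ and $0$ elsewhere. We compare
\[
\sum_{\tau_{i-1}+q<j\le\tau_i+q}f(j/n,B^jX/u)\quad\text{with}\quad\sum_{j\in\Z}f(t_i,B^jy^i)=\one_{A_i}\Sigma f(t_i,W^i).
\]
In the second sum the terms with $j>\tau_i+q$ vanish. The terms with $j\le\tau_{i-1}+q$ vanish unless cycle $i$ is early, and then at most $2q$ of them are nonzero.

In the common range of $j$ the time arguments differ by at most $2\beta$. The coordinates on which $f$ depends agree, except for at most $2q$ values of $j$. If cycle $i+1$ is not early, they differ by at most $\beta$ for these $j$ as well. In either of these situations, both terms vanish unless $|y^i_l|>\delta$ for some $l$ with $|l-j|\le q$. Hence, if $\omega$ is a modulus of continuity of $f$,
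\[
|\bar N_n(f)-\tilde N_n(f)|\le C\beta+C\,\omega(2\beta)\,\frac1k\sum_{i\le m}\one_{A_i}(D_i+1).
\]
Apply \eqref{expD} and let $\beta\downarrow0$.
\end{proof}

The next lemma bounds the chain at high levels from below by a scalar multiplicative random walk. It is used again in Section \ref{sec:hill}.

\begin{lem}\label{lem:minor}
Assume {\rm(R)} and $c_*<\infty$, and let $\vep>0$. There are an integer $L\ge1$, a number $\Gamma>1$ and a random variable $\xi\ge0$ with finitely many values such that the following hold.
\begin{itemize}
\item[(i)] The function $\Psi(s)=\log E[\xi^s;\xi>0]$ satisfies
\[
L(\log\kappa(s)-\vep)\le\Psi(s)\le L\log\kappa(s),\qquad 0\le s\le\alpha.
\]
\item[(ii)] The variable $\zeta=(|x_L|/|x_0|)\,\one\{\min_{j\le L}|x_j|>|x_0|/\Gamma\}$ is stochastically larger than $\xi$, under $Q_y$ for all $y\ne0$ and under $P_y$ for all large $|y|$.
\end{itemize}
\end{lem}

\begin{proof}
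There are $m_0\ge0$ and $b\in(0,1)$ such that
\begin{equation}\label{harnack}
P\big(|\Pi\,\Pi_{m_0}y|>b\|\Pi\|\big)\ge2b
\end{equation}
for all unit vectors $y\in K$ and all nonzero products $\Pi$ of matrices in the support of $Y$. Under (R1) take $m_0=0$. Under (R2) use the bound $|\Pi z|\ge C^{-1}\|\Pi\|\min_iz_i$ for $z\in K$. Under (R3) take $m_0=1$ and use $|\Pi z|\ge\|\Pi\|\,|\langle v,z\rangle|$, where $v$ is a top right singular vector of $\Pi$. In that case $\langle v,Yy\rangle\ne0$ a.s., and compactness in $(v,y)$ gives a uniform $b$.

Let $L=m_0+l$, and let $\Gamma_0$ be large. Define $\xi_0=b\|\Pi_l\|$ on the intersection of
\[
\{\|Y_1\|,\dots,\|Y_l\|\le\Gamma_0,\ \|\Pi_l\|\ge1/\Gamma_0\}
\]
with an independent event of probability $b$, and $\xi_0=0$ otherwise. If $L$ successive matrices have norm at most $\Gamma_0$, then $|x_j|\ge\Gamma_0^{-L}|x_L|$ for $j\le L$. So by \eqref{harnack}, $\zeta$ dominates $\xi_0$ under every $Q_y$, provided that $\Gamma=2\Gamma_0^{L+1}/b$.

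As $\Gamma_0\to\infty$, the continuous functions $s\mapsto E[\xi_0^s;\xi_0>0]$ increase to
\[
b^{1+s}E[\|\Pi_l\|^s;\Pi_l\ne0]\ge b^{1+\alpha}\kappa(s)^l,\qquad0\le s\le\alpha.
\]
By compactness, for large $\Gamma_0$ they exceed half of the right side on all of $[0,\alpha]$.

To obtain $\xi$, replace each positive value of $\xi_0$ by the largest integer power of $2$ strictly below it, and multiply by an independent Bernoulli$(1/2)$ variable. The sets $\{\zeta>v\}$ are open. So (A2), the portmanteau theorem and compactness of the unit sphere give (ii).

We have $\Psi\ge L\log\kappa-C$ with $C$ independent of $l$. This gives the lower bound in (i) for large $l$. Iterating (ii) gives $Q_y|x_{iL}|^s\ge e^{i\Psi(s)}$ for $|y|=1$, and the upper bound follows.
\end{proof}

\begin{lem}\label{lem:cons}
Assume {\rm(R)}. Let $f$ be a continuous function of $(x_{-q},\dots,x_q)\in\bar K^{2q+1}$ that vanishes if $\max_{|j|\le q}|x_j|\le\delta$. Suppose that $\int_T(e^{\Sigma f}-1)\,d\nu<\infty$. Then $\rho(f)\le J(\rho)$ for every invariant probability measure $\rho$ on $S_0$.
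\end{lem}

\begin{proof}
We may assume $J(\rho)<\infty$. Then $\rho$-almost no path leaves the state $0$ or the state $\infty$. By invariance, almost no path enters them either. So $\rho$ is a mixture of $\delta_{\binf}$ and a law on $(K\setminus\{0\})^\Z$. Since $J$ is additive over this decomposition, we treat the two cases separately.

\smallskip
\emph{Case 1: $\rho$ is carried by $(K\setminus\{0\})^\Z$.}
Put $S_l=\sum_{j=q}^{l-q}f\circ B^j$ and
\[
U_{\vep,M}(y)=\sum_{l\ge2q}e^{-\vep l}\,Q_y\big[e^{S_l};|x_l|\le M\big].
\]
We first show that $U_{\vep,M}<\infty$ $\mu$-a.e., for all $\vep>0$ and $M$. For $\delta'\le\delta$ and $i\ge0$, the function $e^{\Sigma f}$ is $\nu$-integrable over the set where the first exceedance of $\delta'$ occurs at time $-i$. These sets are determined by $(x_j)_{j\le0}$ and cover $\{x_0\ne0\}$. The Markov property of $\nu$ therefore gives
\[
Q_y\exp\Big\{\sum_{j\ge q}f\circ B^j\Big\}<\infty\quad\text{for $\mu$-a.e. }y.
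\]
By \eqref{mom}, a tail chain started in $\{|y|\le M\}$ exceeds $\delta$ a bounded number of times on average. Apply Jensen's inequality conditionally on $x_0,\dots,x_l$. It shows that the last display is at least $C^{-1}Q_y[e^{S_l};|x_l|\le M]$, with $C$ independent of $l$. The claim follows.

Suppose now that $\rho(f)>J(\rho)+2\vep$. Let $e^{\phi(x)}$ be the density at $x_1$ of $\rho(x_1\in\cdot\mid(x_j)_{j\le0})$ with respect to $Q(x_0,\cdot)$. Then $\phi\in L^1(\rho)$ and $\rho(\phi)=J(\rho)$. By the ergodic theorem and recurrence, for large $M$ the series
\[
\sum_{l\ge2q}\exp\Big\{-2\vep l+S_l-\sum_{0\le j<l}\phi\circ B^j\Big\}\one\{|x_l|\le M\}
\]
diverges with positive $\rho$-probability. Its conditional expectation given $(x_j)_{j\le0}$ is at most $U_{2\vep,M}(x_0)$. Hence
\begin{equation}\label{div}
\rho\big(U_{2\vep,M}(x_0)=\infty\big)>0 .
\end{equation}

Under (R3), finite entropy makes the law of $x_0$ under $\rho$ absolutely continuous. Also, $\mu\ge\mu Q$ dominates Lebesgue measure. So \eqref{div} is a contradiction.

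Under (R1) or (R2), call $y$ \emph{good} if $y\in\supp\mu$ and, in case (R2), all its coordinates are positive. Let $y$ be good and $\beta>0$. All $y'$ near $y$ satisfy $|\Pi y'-\Pi y|\le\beta|\Pi y|$ for every product $\Pi$. Since $f$ is uniformly continuous on $\bar K^{2q+1}$, taking $\beta$ small gives $U_{2\vep,M}(y)\le U_{\vep,2M}(y')$ for such $y'$. Every neighborhood of $y$ has positive $\mu$-measure, so $U_{2\vep,M}(y)<\infty$. To contradict \eqref{div}, it is enough to show that $x_0$ is $\rho$-a.s.\ good.

This is clear under (R1). Under (R2), given $x$, choose matrices $Y_j$ independently from the conditional law of $Y$ given $Yx_{j-1}=x_j$. The resulting sequence is stationary. Because the entropy is finite, its finite-dimensional laws are absolutely continuous with respect to those of the i.i.d.\ sequence. So each product of $m_0$ consecutive matrices is positive, and so is $x_0$.

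A positive matrix maps $K\setminus\{0\}$ to a set of finite diameter in Hilbert's projective metric, and it is a strict contraction of that metric \cite[Chapter 3]{Seneta}. By recurrence, the projective diameter of $Y_0\cdots Y_{-l}(K\setminus\{0\})$ tends to $0$ a.s. Thus the direction of $x_0$ is the limit of the directions of $Y_0\cdots Y_{-l}\,y$, for any fixed $y\in\supp\mu$. Since $\mu Q\le\mu$, the closed cone $\supp\mu\cup\{0\}$ is invariant under the support of $Y$. Hence $x_0\in\supp\mu$.

\smallskip
\emph{Case 2: $\rho=\delta_{\binf}$.}
Here $c_*<\infty$, and we must show that $f(\binf)\le c_*$. Let $\theta<f(\binf)$. Choose $M>\delta$ such that $f>\theta$ whenever $\min_{|j|\le q}|x_j|>M$.

Take $\xi$ from Lemma \ref{lem:minor}, and let $s$ minimize $\Psi$ on $[0,\alpha]$. Whether $s$ is interior or an endpoint,
\[
s\Psi'(s)+\alpha\Psi'(s)^-=0,
\]
where $v^-=\max(-v,0)$. Start the tail chain at a point with $|x_0|>\Gamma M\exp\{N(\Psi'(s)^-+\vep)\}$. By Lemma \ref{lem:minor}(ii) we can couple it with i.i.d.\ copies $\xi_i$ of $\xi$, so that the variable $\zeta$ of the $i$th block of $L$ steps is at least $\xi_i$. On the event in Lemma \ref{lem:tilt}, with the constant function $s$, the chain stays above $M$ up to time $l=NL$. By homogeneity of $\mu$, for large $N$,
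\[
\nu\Big(\min_{0\le j\le l}|x_j|>M\Big)\ge e^{N(\Psi(s)-\alpha\vep-o(1))}\ge e^{-(c_*+\beta)l},\qquad\beta=(\alpha+2)\vep .
\]

Let $\cC_l$ be the set of $x\in T_\delta$ with $l+1$ consecutive values above $M$. By invariance the left side is at most $\int_{\cC_l}(D+1)\,d\nu$. By the last assertion of Lemma \ref{lem:cycle}, the part of this integral with $D>(1+2\beta/c_*)l$ is of smaller exponential order. Hence, for large $N$,
\[
\nu\big(\cC_l\cap\{D\le(1+2\beta/c_*)l\}\big)\ge e^{-(c_*+2\beta)l}.
\]
On this set $\Sigma f\ge\theta l-2\beta\|f\|_\infty l/c_*-C$. Since $e^{\Sigma f}$ is integrable over $T_\delta$, we must have $\theta\le c_*+2\beta+2\beta\|f\|_\infty/c_*$. Let $\vep\downarrow0$ and $\theta\uparrow f(\binf)$.
\end{proof}

\section{First applications}

From now on we assume (A1)--(A4) and (R).

\subsection{Concentration}
By Lemma \ref{lem:cycle}, the function $\theta\mapsto\Lambda(\theta f)$ is finite near $0$ and has derivative $\bar\nu(f)$ there. So $I=\Lambda^*$ vanishes only at $\bar\nu$. Let $\phi\ge0$ be continuous on $\bar K$ and vanish near $0$. Then for each $\vep>0$ there is $c>0$ such that, for large $n$,
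\begin{equation}\label{conc}
P\Big(\Big|\frac1{k_n}\sum_{j=1}^n\phi(X_j/u_n)-\mu(\phi)\Big|>\vep\Big)\le e^{-ck_n}.
\end{equation}
To deduce this from Theorem \ref{mt}, multiply $\phi$ by a cutoff in time. This gives a lower bound for the sum. By stationarity, the same functional of a slightly longer sample gives a stochastic upper bound.

\subsection{Exceedance counts and order statistics}
Let $\mathcal N_n(v)$ be the number of $j\in\{1,\dots,n\}$ with $|X_j|>v$. Put
\[
\Lambda_1(\theta)=\int_{T_1}\big(e^{\theta\,\#\{j:|x_j|>1\}}-1\big)\,d\nu,\qquad\Lambda_1^*(z)=\sup_\theta\{\theta z-\Lambda_1(\theta)\}.
\]

\begin{cor}\label{cor:count}
For $z>1$,
\[
\lim_{n\to\infty}k_n^{-1}\log P\big(\mathcal N_n(u_n)\ge zk_n\big)=-\Lambda_1^*(z).
\]
For $0<z<1$ the same holds for the event $\{\mathcal N_n(u_n)\le zk_n\}$.
\end{cor}

Let $|X|_{1:n}\ge\dots\ge|X|_{n:n}$ be the order statistics of $|X_1|,\dots,|X_n|$. Applying the corollary at the level $yu_n$ gives
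\[
k_n^{-1}\log P\big(|X|_{\lceil k_n\rceil:n}>yu_n\big)\to-y^{-\alpha}\Lambda_1^*(y^\alpha),\qquad y>1.
\]

\begin{proof}
Choose $f\in\cL$ with
\[
\one\{\vep\le t\le1-\vep,\ |x_0|\ge1+\vep\}\le f(t,x)\le\one\{|x_0|>1\}.
\]
By Theorem \ref{mt}(b) and \eqref{fdlower}, $\bar N_n(f)$ satisfies a large deviation principle whose rate function is the convex conjugate of $\theta\mapsto\Lambda(\theta f)$. By homogeneity, $\Lambda(\theta f)$ lies between $\Lambda_1(\theta)$ and $b\Lambda_1(\theta)$, where $b=(1-2\vep)(1+\vep)^{-\alpha}$. So for $z>1$ or $z<b$ the rate lies between $\Lambda_1^*(z)$ and $b\Lambda_1^*(z/b)$.

Now $N_n(f)\le\mathcal N_n(u_n)$. Conversely, $\mathcal N_n(u_n)$ is stochastically smaller than $N_{n'}(f)$, formed with $n'=\lceil n/(1-3\vep)\rceil$ and threshold $u_n/(1+\vep)$. The convex function $\Lambda_1^*$ is finite on $(0,\infty)$, hence continuous there. Let $\vep\downarrow0$.
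\end{proof}

In the scalar case, classical fluctuation identities express the rate function through the limits $\varrho_j=\lim_{u\to\infty}P(|X_j|>u\mid|X_0|>u)$.

\begin{prop}
Under {\rm(R1)} we have $\varrho_j=E\min(1,\|\Pi_j\|^\alpha)$ and
\[
\Lambda_1(\theta)=(e^\theta-1)\exp\Big\{\sum_{j\ge1}\frac{e^{j\theta}-1}{j}\,\varrho_j\Big\},\qquad\theta\in\R .
\]
\end{prop}

\begin{proof}
Put $z=e^\theta$ and $S_j=\log\|\Pi_j\|$, which is a random walk. Let $\mathcal E$ be an independent exponential variable with rate $\alpha$. Then $\varrho_j=P(\mathcal E+S_j>0)$, which is the first assertion. The identity $z^l-1=(z-1)\sum_{i<l}z^i$ and the invariance of $\nu$ give
\[
\Lambda_1(\theta)=(z-1)Ez^V,\qquad V=\#\{j\ge1:\mathcal E+S_j>0\}.
\]
We must show that $Ez^V=\exp\sum_j(z^j-1)P(\mathcal E+S_j>0)/j$.

Both sides are power series with nonnegative coefficients, so we may take $0<z<1$. By monotone approximation we may also assume that the steps are bounded below and that $\mathcal E$ has a rate $s<\alpha$ with $Ee^{sS_1}<1$.

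Let $G(y)=Ez^{\#\{j\ge0:\,y+S_j>0\}}$ and $G_+(y)=EG(y+S_1)$. Let $M_i$ be the $(i+1)$th largest of $S_0,S_1,\dots$. Then
\[
G-G_+=(z-1)G_+\one_{(0,\infty)},\qquad G(y)-1=(z-1)\sum_{i\ge0}z^iP(y+M_i>0).
\]
Integrating over $\R$ against $se^{-sy}\,dy$ gives
\[
Ez^V=(1-Ee^{sS_1})\sum_{i\ge0}z^iEe^{sM_i}.
\]
By Wendel's identity \cite{Wendel}, $M_i$ is distributed as the sum of independent copies of $M_0$ and $\min_{j\le i}S_j$. Spitzer's identities \cite{Spitzer} state that
\[
Ee^{sM_0}=\exp\sum_{j\ge1}\frac{Ee^{sS_j^+}-1}{j},\qquad
\sum_{i\ge0}z^iEe^{s\min_{j\le i}S_j}=\exp\sum_{j\ge1}\frac{z^j}{j}Ee^{-sS_j^-}.
\]
Also $1-Ee^{sS_1}=\exp\{-\sum_jEe^{sS_j}/j\}$. Multiply these three expressions. The result follows because $e^{sv^+}+e^{-sv^-}=1+e^{sv}$ and $Ee^{-sS_j^-}=P(\mathcal E+S_j>0)$.
\end{proof}

\section{Large deviations of the Hill estimator}\label{sec:hill}

In this section $k=k_n$ is any sequence of integers with $k\to\infty$ and $k/n\to0$. We choose $u=u_n$ so that $np(u)\sim k$. The Hill estimator of $1/\alpha$ is
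\[
\hat\gamma_n=\frac1k\sum_{i=1}^k\log\frac{|X|_{i:n}}{|X|_{k+1:n}},
\]
with $\hat\gamma_n=\infty$ if the denominator vanishes. For independent observations its deviations in both directions have speed $k$ \cite{Cheng,GPZ}.

We assume $c_*<\infty$, which excludes the independent case, and put
\[
\Delta=-\int_0^\alpha\log\kappa(s)\,ds\in(0,\infty).
\]

\begin{thm}\label{hill}
For every $y>0$,
\[
\lim_{n\to\infty}\frac1{\sqrt k}\log P\big(\hat\gamma_n>1/\alpha+y\big)=-2\sqrt{\Delta y}.
\]
On the other hand, $P(\hat\gamma_n<1/\alpha-y)\le e^{-ck}$ for some $c>0$ and all large $n$.
\end{thm}

\begin{thm}\label{strong}
Suppose also that $k_n$ is nondecreasing and that $k_n/n$ is asymptotic to a nonincreasing sequence. Then $\hat\gamma_n\to1/\alpha$ a.s.\ if and only if
\[
k_n/(\log\log n)^2\to\infty .
\]
\end{thm}

\begin{exmp}
For the nonnegative autoregression $X_j=\phi X_{j-1}+Z_j$ with $0<\phi<1$, we have $\Delta=\frac12\alpha^2\log(1/\phi)$. For the squared volatility of a GARCH$(1,1)$ process with innovation $\epsilon$ and coefficients $a_1,b_1$, we have $\Delta=-\int_0^\alpha\log E(a_1\epsilon^2+b_1)^s\,ds$.
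\end{exmp}

Both theorems rest on Lemma \ref{lem:area} below, which concerns the area
\[
\mathcal A_n(v)=\sum_{j=1}^n\log^+(|X_j|/v).
\]
For the area under a single excursion of a random walk satisfying Cram\'er's condition, the constant $2\sqrt\Delta$ was found by Duffy and Meyn \cite{DM}. The linearly decreasing exponential tilt that we use for both bounds appears in Perfilev and Wachtel \cite{PW}.

\begin{proof}[Proof of Theorem \ref{hill}]
We have $k\hat\gamma_n=\mathcal A_n(|X|_{k+1:n})$. Fix a small $\vep>0$ and a large $M$. Let $\Omega_n$ be the event that $e^{-\vep}u\le|X|_{k+1:n}\le e^\vep u$ and that, for $v=e^{\pm\vep}$,
\[
\Big|\frac{\mathcal A_n(vu)-\mathcal A_n(Mu)}{k}-\frac{v^{-\alpha}-M^{-\alpha}}\alpha\Big|\le\vep .
\]
The difference of the two areas is a sum of the type in \eqref{conc}. So $P(\Omega_n^c)\le e^{-ck}$ for some $c>0$. By monotonicity of $\mathcal A_n$, on $\Omega_n$ we have
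\begin{equation}\label{hillapprox}
\big|\hat\gamma_n-1/\alpha-\mathcal A_n(Mu)/k\big|\le\beta,
\end{equation}
where $\beta\to0$ as $\vep\to0$ and $M\to\infty$. This gives the bound for lower deviations. For upper deviations, apply Lemma \ref{lem:area} with $v=Mu$, $b=M^{-\alpha}$, and $y\pm\beta$ in place of $y$. Then let $\vep\to0$, $M\to\infty$, and finally $\Delta_0\uparrow\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Suppose that $k_n/(\log\log n)^2\to\infty$, and fix $v>0$. We claim that
\[
\mathcal N_n(vu_n)/k_n\to v^{-\alpha},\qquad \mathcal A_n(vu_n)/k_n\to v^{-\alpha}/\alpha\qquad\text{a.s.}
\]
By \eqref{conc} and Lemma \ref{lem:area}, a fixed deviation from either limit has probability at most $e^{-c\sqrt{k_n}}$. This is summable along $n_i=\lfloor(1+\vep)^i\rfloor$. For large $i$, both $k_n$ and $u_n$ vary by a factor $1+O(\vep)$ on $[n_i,n_{i+1}]$. The claim follows from the monotonicity of $\mathcal N_n(v)$ and $\mathcal A_n(v)$ in $n$ and $v$. It implies $|X|_{k+1:n}/u_n\to1$ a.s., and then $\hat\gamma_n\to1/\alpha$ a.s.

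Conversely, suppose that $k_n\le C(\log\log n)^2$ for infinitely many $n$. Write $k(i)$ and $u(i)$ for the values at $n=2^i$. There are arbitrarily large $N$ such that $k(i)\le C(\log N)^2$ for all $i\le N$. Choose $y>0$ so small that, for these $N$ and $i$,
\[
q_i:=\exp\{-3\sqrt{\Delta y\,k(i)}\}\ge N^{-1/2}.
\]
Choose $\vep$ and $M$ so that $\beta<y/2$ in \eqref{hillapprox}. For $N/2\le i\le N$ let
\[
G_i=\Big\{\sum_{2^{i-1}<j\le2^i}\log^+\frac{|X_j|}{Mu(i)}>y\,k(i)\Big\}.
\]
Apply the lower bound of Lemma \ref{lem:area} at the level $2Mu(i)$, and then (A4). On the event $\{|X_{2^{i-1}}|\le u(i)^{1/2}\}$ this gives, for large $N$,
\[
P(G_i\mid\cF_{2^{i-1}})\ge q_i-Cu(i)^{-s_0/2}\ge q_i/2,
\]
because $u(i)\ge e^{cN}$. For the same reason, with probability tending to one, $|X_{2^{i-1}}|\le u(i)^{1/2}$ for all $i\in[N/2,N]$.

Let $\bar q_N=\sum_{N/2\le i\le N}q_i$, which tends to infinity. Comparison with independent Bernoulli variables shows that, with probability tending to one, at least $\bar q_N/4$ of the events $G_i$ occur. The expected number of these $i$ for which $\Omega_{2^i}$ fails is at most $\sum_ie^{-ck(i)}=o(\bar q_N)$. Hence, with probability tending to one, $G_i\cap\Omega_{2^i}$ occurs for some $i\ge N/2$. By \eqref{hillapprox}, $\limsup_n\hat\gamma_n\ge1/\alpha+y/2$ a.s.
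\end{proof}

It remains to prove the lemma on areas.

\begin{lem}\label{lem:area}
Let $v=v_n$ satisfy $np(v)/k\to b\in(0,\infty)$. For $y>0$ and $0<\Delta_0<\Delta$, every limit point of $k^{-1/2}\log P(\mathcal A_n(v)>yk)$ lies in
\[
\big[-2\sqrt{\Delta y},\ -2\sqrt{\Delta_0y}\,(1-Cb/y)\big].
\]
The constant $C$ does not depend on $b$ or $y$.
\end{lem}

\begin{proof}
\emph{Upper bound.} Use the cycles of Section 4 with threshold $v$ and $\delta=1$, so that now $mrp\sim bk$. Let $\mathcal A=\one_A\sum_j\log^+|W_j|$ be the area of one cycle. Take $\Delta_0<\Delta_1<\Delta_2<\Delta$. We first show that, uniformly in the starting point of the cycle,
\begin{equation}\label{onearea}
P(\mathcal A>z)\le Crp\,e^{-2\sqrt{\Delta_1z}},\qquad z\ge0 .
\end{equation}

Choose a finite grid $0=a_0<a_1<\dots<a_L=\bar s<\alpha$. For $l\ge1$ take $h_l$ and $\lambda_l$ as in \eqref{drift}, with exponent $a_l$. For $s\in(a_{l-1},a_l]$ put
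\[
h^{(s)}=h_l^{s/a_l},\qquad\psi(s)=(s/a_l)\log\lambda_l,
\]
and let $h^{(0)}=1$. The choices can be made so that $-\int_0^{\bar s}\psi>\Delta_2$. By Jensen's inequality, \eqref{Wdrift} holds for $h^{(s)}$ with the factor $e^{\psi(s)}\le1$.

Fix $N\ge1$ and put $\theta=\bar s/N$. Let $\iota_j=\#\{0\le i\le j:|W_i|>1\}$, with $\iota_{-1}=0$. Consider
\[
h^{(\bar s-\theta\iota_j)}(W_j)\,\exp\Big\{\theta\sum_{i=0}^j\log^+|W_i|-\sum_{i=1}^{\iota_{j-1}}\psi(\bar s-\theta i)\Big\},
\]
stopped when $\iota_j=N$. At each exceedance a factor $h^{(s)}(w)$ is replaced by $h^{(s-\theta)}(w)|w|^\theta$. This does not increase it if $s$ and $s-\theta$ lie in the same cell of the grid. Otherwise it increases by at most a constant factor, and this happens at most $L$ times. After dividing by these constants we have a supermartingale. Therefore, on $A$,
\[
E[e^{\theta\mathcal A};\iota_\infty=N\mid\cF_\sigma]\le C|W_0|^{\bar s}\exp\Big\{\sum_{i=1}^{N-1}\psi(\bar s-\theta i)\Big\}\le C|W_0|^{\bar s}e^{-N\Delta_2/\bar s}.
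\]
By Markov's inequality and Lemma \ref{lem:cycle}(ii),
\[
P(\mathcal A>z)\le Crp\sum_{N\ge1}\exp\{-\bar sz/N-N\Delta_2/\bar s\}.
\]
Since $\bar sz/N+N\Delta_1/\bar s\ge2\sqrt{\Delta_1z}$, this proves \eqref{onearea}.

Now let $\vartheta=2\sqrt{\Delta_0/(yk)}$, so that $\vartheta z\le2\sqrt{\Delta_0z}$ for $0\le z\le yk$. By \eqref{onearea},
\[
Ee^{\vartheta(\mathcal A\wedge yk)}\le1+Crp\,\vartheta\int_0^\infty e^{-2(\sqrt{\Delta_1}-\sqrt{\Delta_0})\sqrt z}\,dz\le1+C\vartheta\,rp .
\]
By stationarity we may move the sample to the times in $(n/2,3n/2]$. By Lemma \ref{lem:cut}, these times are covered by the first $2m$ cycles outside a negligible event. If the areas of these cycles sum to more than $yk$, then their truncations at $yk$ sum to at least $yk$. By \eqref{prod} this has probability at most $\exp\{-\vartheta k(y-Cb)\}$, as required.

\smallskip
\emph{Lower bound.} We first show that there is $c>0$ such that, if $w\to\infty$ and $np(w)\to0$, then eventually
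\begin{equation}\label{reach}
P\Big(\max_{1\le j\le n/2}|X_j|>w\Big)\ge c\,np(w).
\end{equation}
Decompose according to the last exceedance. It is then enough to bound
\[
P\Big(\max_{1\le j\le n}|X_j|\le w\ \Big|\ |X_0|>w\Big)
\]
away from zero. Put $c_1=\nu(|x_0|>1,\ \sup_{j\ge1}|x_j|<1)>0$. Fix a small $\beta>0$ and then a large $\ell$. Given $|X_0|>w$, the event $\{\max_{1\le j\le\ell}|X_j|<w,\ |X_\ell|<\beta w\}$ eventually has probability at least $c_1/2$. By (A4), a chain started below $\beta w$ exceeds $w$ within $n$ steps with probability at most $C\beta^{s_0}+np(w/2)\le1/2$. This proves \eqref{reach}.

Take $L$, $\Gamma$, $\xi$, $\Psi$ from Lemma \ref{lem:minor}, and put $\Delta_\xi=-\int_0^\alpha\Psi$. Then $L\Delta\le\Delta_\xi\le L(\Delta+\alpha\vep)$. For $y'>y$ let
\[
N=\Big\lceil\alpha\sqrt{y'k/(L\Delta_\xi)}\Big\rceil,\qquad w=\Gamma v\exp\{N(\vep-\Psi(\alpha)/\alpha)\}.
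\]
By \eqref{reach} and Potter's bounds, the chain exceeds $w$ by time $n/2$ with probability at least
\begin{equation}\label{cost1}
\exp\{N(\Psi(\alpha)-\alpha\vep-o(1))\}.
\end{equation}

From the first such time, couple the chain with i.i.d.\ copies $\xi_i$ of $\xi$ as in Case 2 of Lemma \ref{lem:cons}. This is possible as long as the chain stays above $v$. Apply Lemma \ref{lem:tilt} with $s(t)=\alpha(1-t)$. An integration by parts shows that the event in that lemma has probability at least
\begin{equation}\label{cost2}
\exp\{-N(\Psi(\alpha)+2\Delta_\xi/\alpha+o(1))\}.
\end{equation}
We have $\int_0^t\Psi'(s(t'))\,dt'=(\Psi(\alpha)-\Psi(s(t)))/\alpha$. So on this event, by induction on $l<N$, the chain stays above
\[
v\exp\{-N\Psi(s(l/N))/\alpha\}\ge v
\]
throughout the $(l+1)$th block of $L$ steps. Since $NL=o(n)$, these blocks end before time $n$. They contribute an area of at least
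\[
-\frac{LN}{\alpha}\sum_{l<N}\Psi(s(l/N))\sim\frac{LN^2\Delta_\xi}{\alpha^2}\sim y'k .
\]
Multiplying \eqref{cost1} and \eqref{cost2} gives
\[
\liminf_{n\to\infty}k^{-1/2}\log P(\mathcal A_n(v)>yk)\ge-2\sqrt{y'(\Delta+\alpha\vep)}-\alpha^2\vep\sqrt{y'/\Delta}.
\]
Let $\vep\downarrow0$ and $y'\downarrow y$.
\end{proof}

\appendix
\section{Framework}

The space $S$ is compact and metrizable, so $\Eb$ is locally compact with a countable base. The Radon measures on $\Eb$ form a Polish space in the vague topology.

A compact subset of $O_\delta$ is contained in $\{\max_{|j|\le q}|x_j|>\delta\}$ for some $q$. A continuous function with compact support in $(0,1)\times O_\delta$ is therefore a uniform limit of functions in $\cL_\delta$ supported in a common compact subset of $\Eb$. To see this, replace the distant coordinates by zero. So $\cL_\delta$ determines Radon measures on $O_\delta$, and $\cL$ generates the vague topology. By a countable dense subset of $\cL_\delta$ we mean one that is uniformly dense for each fixed $q$ and each time support $[1/l,1-1/l]$.

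Choose $f_l\ge0$ in $\cL$ such that every compact subset of $\Eb$ lies in some $\{f_l\ge1\}$. For any constants $M_l$, the set $\bigcap_l\{\eta:\eta(f_l)\le M_l\}$ is compact. Hence $\bar N_n$ is exponentially tight if each $\bar N_n(f_l)$ is.

We use the standard variational formula for entropy (cf.\ \cite[Lemma 6.2.13]{DZ}). For finite measures $\pi,\pi'$ on a locally compact space with a countable base,
\begin{equation}\label{var}
\sup_{F}\big\{\pi(F)-\pi'(e^F-1)\big\}=
\begin{cases}\int(w\log w-w+1)\,d\pi'&\text{if }\pi=w\pi',\\ \infty&\text{otherwise}.\end{cases}
\end{equation}
The supremum is over continuous $F$ with compact support. On our sequence spaces it may be restricted to functions of finitely many coordinates.

The first lemma below is the truncation argument from the usual proof of Cram\'er's lower bound. A star denotes the convex conjugate.

\begin{lem}\label{lem:GE}
Let $V_n$ be random vectors in $\R^l$, and let $w_{n,M}\in[0,1]$ be random variables. Suppose that
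\[
k_n^{-1}\log E\big[w_{n,M}\,e^{k_n\theta\cdot V_n}\big]\to\Lambda_M(\theta),\qquad\theta\in\R^l,
\]
where each $\Lambda_M$ is finite and differentiable, and $\Lambda_M\uparrow\Lambda_\infty$. Then for open $U\subset\R^l$,
\[
\liminf_{n\to\infty}k_n^{-1}\log P(V_n\in U)\ge-\inf_U\Lambda_\infty^*.
\]
\end{lem}

\begin{proof}
Apply the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} under the probability measures proportional to $w_{n,M}\,dP$. Since $w_{n,M}\le1$, the lower limit is at least $-\inf_U\Lambda_M^*$. The decreasing limit $g=\inf_M\Lambda_M^*$ is convex and nonnegative, and $g^*=\sup_M\Lambda_M=\Lambda_\infty$. Thus $\Lambda_\infty^*=g^{**}$ is the lower semicontinuous envelope of $g$. It has the same infimum as $g$ over every open set.
\end{proof}

\begin{lem}\label{lem:tilt}
Let $\xi_i\ge0$ be i.i.d.\ with finitely many values, not all zero, and put $\Psi(s)=\log E[\xi_1^s;\xi_1>0]$. Let $s:[0,1]\to\R$ be continuous and let $\vep>0$. Then the event
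\[
\Big\{\Big|\sum_{i\le l}\log\xi_i-N\int_0^{l/N}\Psi'(s(t))\,dt\Big|\le\vep N\ \text{ for all }l\le N\Big\}
\]
has probability at least
\[
\exp\Big\{-N\int_0^1\big(s(t)\Psi'(s(t))-\Psi(s(t))\big)\,dt-o(N)\Big\}.
\]
\end{lem}

\begin{proof}
Change the law of $\xi_i$ by the density $\xi_i^{s(i/N)}e^{-\Psi(s(i/N))}\one\{\xi_i>0\}$. The variables $\log\xi_i$ become independent and uniformly bounded, with means $\Psi'(s(i/N))$. By Kolmogorov's inequality the event now has probability tending to one. By the weak law of large numbers, $N^{-1}$ times the logarithm of the joint density converges in the new probability to the integral in the statement. Changing the measure back proves the bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} B.~Basrak, H.~Planini\'c and P.~Soulier. An invariance principle for sums and record times of regularly varying stationary sequences. \emph{Probab. Theory Related Fields} 172 (2018).

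\bibitem{BS} B.~Basrak and J.~Segers. Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} 119 (2009).

\bibitem{BT} C.~Bordenave and G.~L.~Torrisi. Large deviations of Poisson cluster processes. \emph{Stoch. Models} 23 (2007).

\bibitem{BDM} D.~Buraczewski, E.~Damek and T.~Mikosch. \emph{Stochastic Models with Power-Law Tails}. Springer, 2016.

\bibitem{CRZ} B.~Chen, C.-H.~Rhee and B.~Zwart. Sample-path large deviations for a class of heavy-tailed Markov additive processes. arXiv:2010.10751.

\bibitem{Cheng} S.~Cheng. Large deviation theorem for Hill's estimator. \emph{Acta Math. Sinica (N.S.)} 8 (1992).

\bibitem{DH} R.~A.~Davis and T.~Hsing. Point process and partial sum convergence for weakly dependent random variables with infinite variance. \emph{Ann. Probab.} 23 (1995).

\bibitem{DHM} P.~Deheuvels, E.~Haeusler and D.~M.~Mason. Almost sure convergence of the Hill estimator. \emph{Math. Proc. Cambridge Philos. Soc.} 104 (1988).

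\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{DV} M.~D.~Donsker and S.~R.~S.~Varadhan. Asymptotic evaluation of certain Markov process expectations for large time, IV. \emph{Comm. Pure Appl. Math.} 36 (1983).

\bibitem{DR} H.~Drees and H.~Rootz\'en. Limit theorems for empirical processes of cluster functionals. \emph{Ann. Statist.} 38 (2010).

\bibitem{DM} K.~R.~Duffy and S.~P.~Meyn. Large deviation asymptotics for busy periods. \emph{Stoch. Syst.} 4 (2014).

\bibitem{FFMT} A.~C.~M.~Freitas, J.~M.~Freitas, M.~Muhammad and M.~Todd. Large deviations for heavy tailed observations along chaotic orbits. arXiv:2612.08460.

\bibitem{GPZ} M.~G\"osgens, B.~P.~G.~van Parys and B.~Zwart. Large and moderate deviations for conservative tail-index estimation. arXiv:2609.31127.

\bibitem{HO} C.~Hirsch and T.~Owada. Large deviation principle for geometric and topological functionals and associated point processes. arXiv:2201.07276.

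\bibitem{HS} H.~Hult and G.~Samorodnitsky. Large deviations for point processes based on stationary sequences with heavy tails. \emph{J. Appl. Probab.} 47 (2010). arXiv:0908.2913.

\bibitem{JS} A.~Janssen and J.~Segers. Markov tail chains. \emph{J. Appl. Probab.} 51 (2014).

\bibitem{Kesten} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131 (1973).

\bibitem{KSW} R.~Kulik, P.~Soulier and O.~Wintenberger. The tail empirical process of regularly varying functions of geometrically ergodic Markov chains. \emph{Stochastic Process. Appl.} 129 (2019).

\bibitem{MZ} M.~Mariani and L.~Zambotti. Large deviations for the empirical measure of heavy tailed Markov renewal processes. arXiv:1203.5930.

\bibitem{MW13} T.~Mikosch and O.~Wintenberger. Precise large deviations for dependent regularly varying sequences. \emph{Probab. Theory Related Fields} 156 (2013).

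\bibitem{MW16} T.~Mikosch and O.~Wintenberger. A large deviations approach to limit theory for heavy-tailed time series. \emph{Probab. Theory Related Fields} 166 (2016).

\bibitem{PW} E.~Perfilev and V.~Wachtel. Local asymptotics for the area under the random walk excursion. arXiv:1708.06189.

\bibitem{RS} S.~Resnick and C.~St\u aric\u a. Tail index estimation for dependent data. \emph{Ann. Appl. Probab.} 8 (1998).

\bibitem{Rootzen} H.~Rootz\'en. Maxima and exceedances of stationary Markov chains. \emph{Adv. in Appl. Probab.} 20 (1988).

\bibitem{Seneta} E.~Seneta. \emph{Non-negative Matrices and Markov Chains}, 2nd ed. Springer, 1981.

\bibitem{Spitzer} F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82 (1956).

\bibitem{Wendel} J.~G.~Wendel. Order statistics of partial sums. \emph{Ann. Math. Statist.} 31 (1960).

\end{thebibliography}

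\end{document}
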